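\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On the contactomorphism group of an\\ open contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Examples}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
  We determine the normal subgroups of the identity component of the
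  contactomorphism group of a contact manifold with convex ends, with
  no restriction on supports. For one end, for instance for
  $\R^{2n+1}$, the quotient by the compactly supported elements is
  simple. The proof rests on a criterion for topological groups which
  also shows that every countable existentially closed group has a
  simple outer automorphism group.
\end{abstract}

\section{Introduction}

The normal subgroups of a transformation group of an open manifold tend
to record behaviour at the ends and little else. For the diffeomorphisms
of the interior of a compact manifold this was made precise by Ling
\cite{Ling}, McDuff \cite{McDuff78} and Schweitzer \cite{Schweitzer};
see also \cite{Rybicki11}. A geometric structure can change the picture.
The volume preserving diffeomorphisms of $\R^n$ form a perfect group for
$n\geq 3$ \cite{McDuff80}, but finiteness of volume gives rise to
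additional normal subgroups \cite{Mascaro}. In contact geometry, Rybicki
\cite{Rybicki10} proved that the identity component of the
\emph{compactly supported} contactomorphism group of a connected
manifold is simple, and there are quantitative versions for certain
closed manifolds \cite{FPR,CM}. To our knowledge the normal subgroups of
the group with arbitrary supports have not been determined, even for the
standard contact structure on $\R^{2n+1}$.

We solve this problem for all connected contact manifolds with convex
ends. Let $G$ be the group of contactomorphisms which are contact
isotopic to the identity, and let $B$ consist of the compactly supported
elements of $G$. We prove that $G$ is perfect and that $G/B$ is a direct
product of simple groups, one for each end, and we list the normal
subgroups of $G$.

The argument uses little about the group beyond the fact that it is
complete in a suitable topology and that a dense set of its elements
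have open centralisers. We therefore formulate it for topological
groups. In this form it also applies to the automorphism group of a
countable existentially closed group, where the inner automorphisms turn
out to form the only nontrivial proper normal subgroup. This is a
counterpart for groups of Lascar's simplicity theorem for algebraically
closed fields \cite{Lascar}.

Section~\ref{S:terminology} contains the definitions and precise
statements, and reduces the general criterion to a proposition which is
proved in Section~\ref{S:proof}. Contact manifolds are treated in
Section~\ref{S:contact} and existentially closed groups in
Section~\ref{S:ec}.

\section{Terminology and notation}\label{S:terminology}

Maps are composed from right to left, and $[x,y]=xyx\inv y\inv$. By $\G$
we always denote a Hausdorff topological group in which the identity has
a countable neighbourhood basis of open subgroups.

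\begin{definition}
  The group $\G$ is \emph{complete} if every sequence $(a_j)$ with
  $a_j\inv a_{j+1}\to 1$ and $a_{j+1}a_j\inv\to 1$ converges. An element
  of $\G$ is \emph{bounded} if its centraliser is open.
\end{definition}

\noindent The bounded elements form a normal subgroup, called the
quasi-centre by Burger and Mozes \cite{BM}.

Contact manifolds are smooth, cooriented and of dimension at least $3$,
and all contactomorphisms and isotopies are $C^\infty$. The support of a
map is the closure of the set of points which it moves.

\begin{example}\label{E:main}\upshape
  \indent\par
  \begin{enumerate}
  \item Let $\Sigma$ be a closed connected manifold, and let
    $\Sigma\times\R$ carry a contact structure which is invariant under
    translations of the second coordinate $t$. We call $t$ the
    \emph{height}, and use the words above and below accordingly. For
    $r>0$ let $V_r$ be the group of contactomorphisms which fix every
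    point of height at most $r$, and put
    \[H(\Sigma)=\bigcup_{r>0}V_r .\]
    If $f\in H(\Sigma)$, then $f$ maps the set $\{t\leq r\}$ into some
    set $\{t\leq r'\}$, and so $fV_rf\inv\supseteq V_{r'}$. Hence the
    $V_r$ are a neighbourhood basis of a group topology. This topology
    is complete: for a sequence $(a_j)$ as in the definition, both $a_j$
    and $a_j\inv$ are eventually constant on each set $\{t\leq r\}$.

    Let $B(\Sigma)$ be the normal subgroup of compactly supported
    elements. Its members are bounded, since a map supported in
    $\{t\leq r\}$ commutes with $V_r$. It is a proper subgroup, as one
    sees by multiplying infinitely many disjointly supported translates
    of a nontrivial element.

  \item Let $E$ be a countable group. With the topology of pointwise
    convergence $\Aut(E)$ is complete. Inner automorphisms are bounded,
    since conjugation by $x$ commutes with every automorphism
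    fixing~$x$.
  \end{enumerate}
\end{example}

For $g\in\G$ and a subgroup $V$ of $\G$ put
\[S(g,V)=\{\,y[x,g]y\inv : x,y\in V\,\}.\]
Each element of this set is the product of a conjugate of $g$ and a
conjugate of $g\inv$.

\begin{definition}
  An element $g\in\G$ is \emph{$\ell$-spreading} if, for every open
  subgroup $V$, the closure of the set of products of $\ell$ elements of
  $S(g,V)$ is a neighbourhood of the identity.
\end{definition}

\noindent It is enough to check this for $V$ in a neighbourhood basis.
Our criterion reads as follows.

\begin{theorem}\label{T:main}
  Let $\G$ be complete. Assume that
  \begin{enumerate}
  \item[\rm(i)] the bounded elements are dense in $\G$, and
  \item[\rm(ii)] for every open subgroup of $\G$, the union of its
    conjugates is dense.
  \end{enumerate}
  If $g$ is $\ell$-spreading, then each element of $\G$ is a product of
  $4\ell$ conjugates of $g$ and $g\inv$, and also a product of $2\ell$
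  commutators.
\end{theorem}

A \emph{Darboux ball} is the image under a contact embedding of an open
Euclidean ball around the origin in
$(\R^{2n+1},\ker(dz-\sum y_i\,dx_i))$. In Section~\ref{S:contact} the
criterion will give the following result about a single end.

\begin{theorem}\label{T:end}
  Let $\Sigma$ be as in Example~\ref{E:main}(1), and suppose that
  $\Sigma\times\{0\}$ is covered by $m$ Darboux balls contained in
  $\Sigma\times(-1,1)$. If $g\in H(\Sigma)$ does not have compact
  support, then each element of $H(\Sigma)$ is a product of $8m$
  conjugates of $g$ and $g\inv$. The group $H(\Sigma)$ is perfect, and
  $H(\Sigma)/B(\Sigma)$ is a nonabelian simple group.
\end{theorem}

We say that a connected contact manifold $M$ without boundary has
\emph{convex ends} if it is obtained from a compact manifold $M_0$ with
boundary components $\Sigma_1,\ldots,\Sigma_k$, $k\geq1$, by attaching
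the cylinders $\Sigma_i\times[0,\infty)$, and $\partial_t$ is a contact
vector field on each cylinder. The level hypersurfaces are then convex
in the sense of Giroux \cite{Giroux}. The contact vector field
$x\partial_x+y\partial_y+2z\partial_z$ shows that $\R^{2n+1}$ has one
convex end. The field $p\partial_p+z\partial_z$ does the same for the
$1$-jet space of a closed connected manifold. Reversing these fields in
standard neighbourhoods, one sees that removing finitely many points, or
a closed Legendrian submanifold, from a closed connected contact
manifold also produces convex ends.

For such an $M$ let $G$ and $B$ be as in the introduction. Let $B_0$ be
the normal subgroup of $G$ formed by the endpoints of compactly
supported contact isotopies starting at the identity. The contact
structure of the $i$-th cylinder extends invariantly to
$\Sigma_i\times\R$, and we let $H_i=H(\Sigma_i)$ act on $M$, trivially
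outside that cylinder. We will see that $H_i\leq G$. The groups $H_i$
commute with each other, and for $J\subseteq\{1,\ldots,k\}$ we write
$H_J=\prod_{i\in J}H_i$.

\begin{theorem}\label{T:contact}
  Let $M$ be a connected contact manifold with $k$ convex ends.
  \begin{enumerate}
  \item $G/B$ is the direct product of the $k$ simple groups
    $H(\Sigma_i)/B(\Sigma_i)$.
  \item A nontrivial subgroup $N$ of $G$ is normal if and only if
    \[B_0H_J\leq N\leq BH_J\]
    for some $J\subseteq\{1,\ldots,k\}$.
  \item $G$ is perfect.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  If $M$ has just one end and this end is convex, in particular if
  $M=\R^{2n+1}$, then $B$ is the largest proper normal subgroup of $G$.
\end{corollary}

\noindent Our proof needs the convexity of the ends, and we leave open
what happens without it.

\bigskip
Theorem~\ref{T:main} is proved by showing that a product of conjugates,
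regarded as a function of the conjugating elements, maps open sets to
somewhere dense sets. This method is due to Lascar \cite{Lascar} and was
developed by Macpherson and Tent \cite{MT} and by Tent and Ziegler
\cite[Section~2]{TZ}, who obtain the density from an independence
relation. Here it comes from the bounded elements, which reduce
everything to a neighbourhood of the identity.

\begin{proposition}\label{P:dense}
  Let $\G$ and $g$ be as in Theorem~\ref{T:main}, and define
  $\phi\colon\G^{2\ell}\to\G$ by
  \[\phi(x_1,y_1,\ldots,x_\ell,y_\ell)=
  y_1[x_1,g]y_1\inv\cdots y_\ell[x_\ell,g]y_\ell\inv .\]
  \begin{enumerate}
  \item The image of $\phi$ is dense in $\G$.
  \item Let $a\in\G^{2\ell}$ have bounded entries and let $O$ be an open
    subgroup. There are open subgroups $V,W\leq O$ such that $V$
    centralises the entries of $a$ and the closure of
    $\phi(a\cdot V^{\times2\ell})$ contains $\phi(a)W$.
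  \end{enumerate}
\end{proposition}

Since $H(\Sigma)$ is not separable, we do not appeal to the theory of
Polish groups. We use instead the alternating approximation which
underlies Pettis' lemma.

\begin{proof}[Proof of Theorem~\ref{T:main} from
    Proposition~\ref{P:dense}]
  Let $f\in\G$, and let $O_0\geq O_1\geq\ldots$ be a neighbourhood basis
  of open subgroups. We construct tuples $a_j,b_j\in\G^{2\ell}$ with
  bounded entries. As soon as $a_j$ is known, we let $V_j,W_j$ be given
  by Proposition~\ref{P:dense}(2) for $a_j$ and $O_j$. In the same way
  $b_j$ and $O_j$ give $V'_j,W'_j$. The tuples will satisfy
  \begin{equation}\label{eq:steps}
    a_{j+1}\in a_j\cdot V_j^{\times2\ell},\qquad
    b_{j+1}\in b_j\cdot(V'_j)^{\times2\ell}
  \end{equation}
  and
  \begin{equation}\label{eq:close}
    \phi(a_j)\in f\phi(b_j)W'_j .
  \end{equation}
  Note that $\phi$ is continuous. So if an open set of tuples contains
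  one which $\phi$ maps into a given open set, then by (i) it contains
  such a tuple with bounded entries.

  Let $b_0=(1,\ldots,1)$, and use Proposition~\ref{P:dense}(1) to find
  $a_0$ satisfying \eqref{eq:close}. Suppose that $a_j$ and $b_j$ have
  been chosen. By \eqref{eq:close}, the point $\phi(a_j)$ lies in the
  closure of $f\phi(b_j\cdot(V'_j)^{\times2\ell})$. So there is
  $b_{j+1}$ as in \eqref{eq:steps} with
  \[f\phi(b_{j+1})\in\phi(a_j)W_j .\]
  Now $f\phi(b_{j+1})$ lies in the closure of
  $\phi(a_j\cdot V_j^{\times2\ell})$. So there is $a_{j+1}$ as in
  \eqref{eq:steps} with $\phi(a_{j+1})\in f\phi(b_{j+1})W'_{j+1}$. This
  completes the construction.

  As $V_j$ centralises the entries of $a_j$, we have
  $a_j\inv a_{j+1}=a_{j+1}a_j\inv$, and this tuple has entries in $O_j$.
  By completeness the $a_j$ converge to a tuple $a$. Likewise the $b_j$
  converge to a tuple $b$. Passing to the limit in \eqref{eq:close} we
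  obtain $f=\phi(a)\phi(b)\inv$, which gives both assertions.
\end{proof}

\section{Proof of Proposition \ref{P:dense}}\label{S:proof}

Although $\phi$ is not a homomorphism, it behaves like one near any
tuple of bounded elements.

\begin{lemma}\label{L:mult}
  Let $a\in\G^{2\ell}$ have bounded entries. There is an open subgroup
  $V$ centralising these entries such that
  \[\phi(av)=\phi(a)\phi(v)\quad\text{for all }v\in V^{\times2\ell}.\]
\end{lemma}
\begin{proof}
  Let $\theta(x)=gxg\inv$, so that $[x,g]=x\theta(x)\inv$. Then $\phi$
  is given by a fixed group word in the entries of its argument and
  their images under $\theta$. Let $P$ be the subgroup generated by the
  entries of $a$ and their images under $\theta$. These finitely many
  generators are bounded, so the centraliser $C$ of $P$ is open. Put
  $V=C\cap\theta\inv(C)$.

  For $v\in V^{\times2\ell}$, the entries of $v$ and their images under
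  $\theta$ lie in $C$. Multiplication $P\times C\to\G$ is a
  homomorphism, and therefore commutes with the evaluation of group
  words. The formula follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dense}]
  For a subgroup $V$, the set $\phi(V^{\times2\ell})$ consists of the
  products of $\ell$ elements of $S(g,V)$.\\

  \noindent 1. The closure of the image of $\phi$ is invariant under
  conjugation. Since $g$ is $\ell$-spreading, it contains an open
  subgroup. By (ii) it equals $\G$.\\

  \noindent 2. Take $V\leq O$ as in Lemma~\ref{L:mult}. Choose an open
  subgroup $W\leq O$ inside the closure of $\phi(V^{\times2\ell})$. The
  closure of
  \[\phi(a\cdot V^{\times2\ell})=\phi(a)\phi(V^{\times2\ell})\]
  then contains $\phi(a)W$.
\end{proof}

\section{Application to contact manifolds}\label{S:contact}

Let $\Sigma$ and $m$ be as in Theorem~\ref{T:end}. Most of this section
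is devoted to the following statement.

\begin{proposition}\label{P:spread}
  Every element of $H(\Sigma)\setminus B(\Sigma)$ is $2m$-spreading.
\end{proposition}

If $\alpha$ is a contact form, then $X\mapsto\alpha(X)$ is a linear
bijection from contact vector fields to smooth functions, and it is
compatible with restriction to open sets \cite[Section~2.3]{Geiges}.
Multiplying $\alpha(X)$ by a bump function, we can therefore \emph{cut
off} a possibly time dependent contact field $X$. Given a compact subset
$K$ of an open set $O$, the new field agrees with $X$ near $K$, has
compact support in $O$, and vanishes on every open set on which $X$
vanishes. Taking for $K$ the track of a compact set $L$ under a contact
isotopy, we obtain a compactly supported contact isotopy with the same
effect on $L$.

The next two lemmas collect standard consequences of this construction.

\begin{lemma}\label{L:balls}
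  Let $O$ be a connected contact manifold, and let $\Gamma$ be its group
  of compactly supported contactomorphisms.
  \begin{enumerate}
  \item $\Gamma$ is transitive on $O$.
  \item If $L$ is a compact subset of a Darboux ball in $O$ and
    $U\subseteq O$ is open and nonempty, then $\sigma(L)\subseteq U$ for
    some $\sigma\in\Gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}\indent\par\noindent
  1. In a Darboux chart the contact fields $\partial_{x_i}$,
  $\partial_{y_i}+x_i\partial_z$ and $\partial_z$ span the tangent
  space. Cutting them off we see that the orbits of $\Gamma$ are open.\\

  \noindent 2. Let $\kappa\in\Gamma$ take the centre of the ball into
  $U$. The contact isotopy $(x,y,z)\mapsto(sx,sy,s^2z)$, with $s$
  decreasing from $1$ to a small positive value, moves $L$ inside the
  ball into $\kappa\inv(U)$. Cut it off and compose with $\kappa$.
\end{proof}

\begin{lemma}\label{L:moves}
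  \indent\par
  \begin{enumerate}
  \item Let $L\subseteq\Sigma\times(a,\infty)$ be compact and $R\in\R$.
    Some contactomorphism with compact support in
    $\Sigma\times(a,\infty)$ maps $L$ above height $R$.
  \item Let $r<\rho<a$ and $\eta>0$. Some contactomorphism with compact
    support in $\Sigma\times(r,a+\eta)$ maps $\Sigma\times[\rho,a]$ into
    $\Sigma\times[a,a+\eta]$.
  \end{enumerate}
\end{lemma}
\begin{proof}\indent\par\noindent
  1. Cut off the flow of $\partial_t$.\\

  \noindent 2. Cut off $\partial_t$ to obtain a contact field which
  equals $\partial_t$ near $\Sigma\times[\rho,a]$ and has compact
  support in $\Sigma\times(r,a+\eta)$. A trajectory starting in
  $\Sigma\times[\rho,a]$ reaches height $a$ by time $a-\rho$. It cannot
  cross this height downwards, and it cannot leave
  $\Sigma\times(r,a+\eta)$. So the flow at time $a-\rho$ has the
  required property.
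\end{proof}

\begin{lemma}\label{L:hyp}
  $B(\Sigma)$ is dense in $H(\Sigma)$, and $H(\Sigma)$ satisfies
  hypotheses {\rm(i)} and {\rm(ii)} of Theorem~\ref{T:main}.
\end{lemma}
\begin{proof}
  Let $f\in V_r$ and $R>r$. For $s\geq0$ let $f_s\in V_{r+s}$ be the
  conjugate of $f$ under translation by $s$. As $s$ decreases from $R$
  to $0$, the maps $f_sf_R\inv$ form a contact isotopy in $V_r$ from the
  identity to $ff_R\inv$. The latter map agrees with $f$ on
  $\{t\leq R\}$. Cut this isotopy off without changing its effect on
  $\Sigma\times[r,R]$. Its endpoint is then an element of $B(\Sigma)$
  which agrees with $f$ on $\{t\leq R\}$. So $B(\Sigma)$ is dense, and
  (i) holds.

  By Lemma~\ref{L:moves}(1) with $a=0$, every element of $B(\Sigma)$ has
  a conjugate in any given $V_R$. This gives (ii).
\end{proof}

A thin layer around $\Sigma\times\{0\}$ can be displaced using only $m$
Darboux balls.

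\begin{lemma}\label{L:layer}
  There are $\eta>0$ and a contactomorphism $F$ of $\Sigma\times\R$ such
  that $F(\Sigma\times[0,\eta])\subseteq\Sigma\times(\eta,\infty)$, and
  $F$ is a product of $m$ contactomorphisms, each compactly supported in
  a Darboux ball in $\Sigma\times(-1,1)$.
\end{lemma}
\begin{proof}
  Choose functions $\chi_1,\ldots,\chi_m$, compactly supported in the
  given Darboux balls, whose sum is $1$ near $\Sigma\times\{0\}$. Let
  $X_j$ be the contact field with
  $\alpha(X_j)=\chi_j\alpha(\partial_t)$. Then $\sum X_j=\partial_t$
  near $\Sigma\times\{0\}$. Let $F$ be the composition of the flows of
  the $X_j$ at time $\varepsilon$. For $p\in\Sigma\times\{0\}$ the
  height of $F(p)$ is $\varepsilon+O(\varepsilon^2)$, uniformly in $p$.
  Fix $\varepsilon>0$ so small that this height is always positive. By
  compactness any sufficiently small $\eta$ will do.
\end{proof}

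We now bring in an element with noncompact support. The next lemma is a
form of Anderson's commutator trick \cite{Anderson}, in which the
unwanted half of the commutator is sent to infinity.

\begin{lemma}\label{L:commutator}
  Let $g\in H(\Sigma)\setminus B(\Sigma)$ and $r>0$. Every
  contactomorphism $q$ which is compactly supported in a Darboux ball in
  $\Sigma\times(r,\infty)$ lies in the closure of $S(g,V_r)$.
\end{lemma}
\begin{proof}
  Put $O=\Sigma\times(r,\infty)$. The map $g$ moves points of
  arbitrarily large height, while the height is bounded above on
  $g\inv(\{t\leq r\})$. So there is $w\in O$ with $g(w)\in O$ and
  $g(w)\neq w$. Apply Lemma~\ref{L:balls}(1) to the connected manifold
  $O\setminus\{w\}$. We get a contactomorphism $\kappa$, compactly
  supported in $O\setminus\{w\}$, and a number $a$ such that $w$ lies
  strictly below height $a$ and $\kappa g(w)$ strictly above it. Choose
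  a compact neighbourhood $U$ of $w$ on which $\kappa$ is the identity
  and for which
  \[U\subseteq\Sigma\times(r,a),\qquad
  \kappa g(U)\subseteq\Sigma\times(a,\infty).\]
  By Lemma~\ref{L:balls}(2) there is $\sigma$, compactly supported in
  $O$, such that $x=\sigma q\sigma\inv$ is supported in $U$.

  Let $R>0$ be given. By Lemma~\ref{L:moves}(1) there is $d$, compactly
  supported in $\Sigma\times(a,\infty)$, such that $d\kappa g(U)$ lies
  above height $R$ and misses $\supp\sigma$. Put $y=\sigma\inv d\kappa$.
  Both $x$ and $y$ belong to $V_r$. Since $d\kappa$ is the identity on
  $U$, we have $yxy\inv=q$, and hence
  \[y[x,g]y\inv=q\cdot(yg)x\inv(yg)\inv .\]
  The second factor is supported in $yg(U)=d\kappa g(U)$, so it lies in
  $V_R$. Thus $S(g,V_r)$ meets every neighbourhood $qV_R$ of $q$.
\end{proof}

It remains to pass from Darboux balls to arbitrary supports with a
bounded number of factors. Following Burago, Ivanov and Polterovich
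\cite{BIP}, we use the fact that a commutator $[b,h]$ is a product of
two conjugates of $h^{\pm1}$, however complicated $b$ may be.

\begin{proof}[Proof of Proposition~\ref{P:spread}]
  Let $g\in H(\Sigma)\setminus B(\Sigma)$ and $r>0$. Let $T$ be the
  closure of the set of products of $2m$ elements of $S(g,V_r)$. We show
  that $T$ contains $V_\rho$, where $\rho=r+1$. By Lemma~\ref{L:hyp} it
  suffices to show that $T$ contains each $b\in B(\Sigma)\cap V_\rho$.

  Choose $a>\rho$ with $\supp b\subseteq\Sigma\times[\rho,a]$. Take $F$
  and $\eta$ from Lemma~\ref{L:layer}, and let $F_a$ be the conjugate of
  $F$ under translation by $a$. As $a-1>r$, the map $F_a$ is a product
  of $m$ contactomorphisms, each compactly supported in a Darboux ball
  in $\Sigma\times(r,\infty)$. By Lemma~\ref{L:moves}(2) there is $c$,
  compactly supported in $\Sigma\times(r,a+\eta)$, such that
  \[L=c(\supp b)\subseteq\Sigma\times[a,a+\eta].\]
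  Then $F_a(L)$ is a compact subset of $\Sigma\times(a+\eta,\infty)$.

  Let $R>a+\eta$. By Lemma~\ref{L:moves}(1) there is $d$, compactly
  supported in $\Sigma\times(a+\eta,\infty)$, such that $dF_a(L)$ lies
  above height $R$. Put
  \[h=c\inv d\,F_a\,d\inv c .\]
  The map $d$ is the identity on $L$, and $c$ is the identity on
  $dF_a(L)$. Therefore $h(\supp b)=dF_a(L)$, and
  \begin{equation}\label{eq:approx}
    [b,h]=b\cdot hb\inv h\inv\in bV_R .
  \end{equation}

  On the other hand $[b,h]=(bhb\inv)h\inv$, and $b$, $c$, $d$ lie in
  $V_r$. So $[b,h]$ is a product of $2m$ elements, each conjugate in
  $V_r$ to a map $q$ as in Lemma~\ref{L:commutator}. The closure of
  $S(g,V_r)$ is invariant under conjugation by $V_r$, so it contains all
  these factors. Continuity of multiplication gives $[b,h]\in T$. As $R$
  was arbitrary and $T$ is closed, \eqref{eq:approx} shows that
  $b\in T$.
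\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:end}]
  By Example~\ref{E:main}(1), Lemma~\ref{L:hyp} and
  Proposition~\ref{P:spread}, Theorem~\ref{T:main} applies with
  $\ell=2m$ to every $g\notin B(\Sigma)$. Such elements exist. Hence
  $H(\Sigma)$ is perfect, and $H(\Sigma)/B(\Sigma)$ is nontrivial,
  perfect and simple.
\end{proof}

For parts 2 and 3 of Theorem~\ref{T:contact} we need Rybicki's theorem
\cite{Rybicki10}: for a connected cooriented contact manifold, the group
$B_0$ is perfect and simple.

\begin{proof}[Proof of Theorem~\ref{T:contact}]
  Let $f\in H_i$, and let $f_s$ be its conjugate under translation by
  $s\geq0$. On a given compact subset of $M$ the map $f_s$ is the
  identity for all large $s$. So $u\mapsto f_{1/u-1}$, extended by the
  identity at $u=0$, is a smooth contact isotopy parametrised by
  $[0,1]$. This shows that $H_i\leq G$.

  By cutting off an isotopy we see that
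  \begin{equation}\label{eq:agree}
    \text{each $f\in G$ agrees on any given compact set with some
      $b\in B_0$.}
  \end{equation}
  Apply this to $M_0\cup\bigcup_i\Sigma_i\times[0,1]$. Then $b\inv f$
  fixes this set pointwise and so preserves each cylinder. Hence
  \begin{equation}\label{eq:product}
    G=B_0H_1\cdots H_k .
  \end{equation}

  \noindent 1. The intersection of $B$ with $H_1\cdots H_k$ is the
  product of the groups $B(\Sigma_i)$. So the claim follows from
  \eqref{eq:product} and Theorem~\ref{T:end}.\\

  \noindent 2. Let $N\neq1$ be normal. A nontrivial element of $N$ moves
  some nonempty open set off itself, and so does not centralise $B_0$.
  Thus $N\cap B_0\neq1$, and $B_0\leq N$ by Rybicki's theorem. In view
  of \eqref{eq:product},
  \[N=B_0\,(N\cap H_1\cdots H_k).\]
  Let $J$ be the set of those $i$ for which $N$ contains an element
  $h=h_1\cdots h_k$, $h_j\in H_j$, with $h_i\notin B(\Sigma_i)$. Then
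  $N\leq BH_J$. Let $i\in J$ and let $h$ be such an element. Since
  $H_i/B(\Sigma_i)$ has trivial centre, there is $x\in H_i$ with
  $[x,h_i]\notin B(\Sigma_i)$. Now $[x,h_i]=[x,h]$ lies in $N\cap H_i$,
  and Theorem~\ref{T:end} gives $H_i\leq N$. So $B_0H_J\leq N$.

  For the converse, note first that $B/B_0$ is central in $G/B_0$.
  Indeed, let $f\in G$ and $e\in B$. By \eqref{eq:agree} some $b\in B_0$
  agrees with $f$ on $\supp e$, and then $[f,e]=[b,e]\in B_0$. Next,
  $B_0H_J/B_0$ is normal in $G/B_0$ by \eqref{eq:product}, because the
  $H_i$ commute with each other. If $B_0H_J\leq N\leq BH_J$, then
  $N/B_0$ is the product of this normal subgroup and a central subgroup.
  So $N$ is normal.\\

  \noindent 3. All factors in \eqref{eq:product} are perfect.
\end{proof}

\section{Application to existentially closed groups}\label{S:ec}

A group $E$ is \emph{existentially closed} if every finite system of
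equations and inequations over $E$ which is solvable in a group
containing $E$ is solvable in $E$. See \cite{HS} for the general theory.
Earlier work on the automorphisms of these and related groups concerns
their number, level preserving automorphisms and generic automorphisms
\cite{KK,CS,Rzepecki}; we know of no earlier description of the normal
subgroups. Throughout this section $E$ is countable and existentially
closed.

\begin{theorem}\label{T:ec}
  If $g\in\Aut(E)$ is not inner, then each automorphism of $E$ is a
  product of eight conjugates of $g$ and $g\inv$. The normal subgroups
  of $\Aut(E)$ are $1$, $\Inn(E)$ and $\Aut(E)$, and $\Out(E)$ is
  simple.
\end{theorem}

We write $C(A)$ for the centraliser of $A$ in $E$, and $\Fix(A)$ for the
pointwise stabiliser of $A$ in $\Aut(E)$. The facts in the first lemma
are well known; we include their short proofs.

\begin{lemma}\label{L:facts}
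  Let $A\leq E$ be finitely generated.
  \begin{enumerate}
  \item Every embedding $A\to E$ is conjugation by an element of $E$.
  \item $C(C(A))=A$.
  \item There is $t\in E$ with $t^2=1$ such that $tAt\leq C(A)$ and
    $A\cap tAt=1$.
  \item There is $z\in C(A)$ such that $z^j\notin A$ for all $j\neq0$.
  \end{enumerate}
\end{lemma}
\begin{proof}\indent\par\noindent
  1. The finitely many equations for the generators of $A$ are solved by
  the stable letter of an HNN extension.\\

  \noindent 2. Let $x\notin A$. In the HNN extension of $E$ along the
  identity of $A$, the stable letter commutes with $A$ but not with $x$.
  Hence $E$ contains such an element.\\

  \noindent 3. Consider the following finite system in unknowns $t,r,s$.
  We require that $t^2=1$, that $A$, $tAt$ and $rAr\inv$ centralise each
  other, and that
  \[sas\inv=a,\qquad s(tat)s\inv=(tat)(rar\inv)\]
  for the generators $a$ of $A$. Embed $E$ as the first coordinate of
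  $E\wr\Sym(3)$, and let $t=(1\,2)$ and $r=(1\,3)$. For $s$ take the
  stable letter of the HNN extension along $(a,b,1)\mapsto(a,b,b)$,
  where $a,b\in A$. This solves the system, so it has a solution in $E$.
  For any solution the displayed equations hold for all $a\in A$. If
  $tat\in A$, they give $rar\inv=1$, so $a=1$.\\

  \noindent 4. The system $uxu\inv=x^2$, $[v,x^2]=1$, $[v,x]\neq1$ is
  solvable in an iterated HNN extension of $E\times\Z$, hence in $E$. In
  a solution $x$ and $x^2$ have the same order and generate different
  subgroups, so $x$ has infinite order. Apply part 3 to
  $\langle A,x\rangle$ and let $z=txt$.
\end{proof}

By part 2 with $A=1$ the centre of $E$ is trivial. We identify $E$ with
$\Inn(E)$. Then $E\cap\Fix(A)=C(A)$, and $[x,g]=x\,g(x)\inv$ for
$x\in E$ and $g\in\Aut(E)$.

\begin{lemma}\label{L:inner}
  If $g\in\Aut(E)$ fixes $C(A)$ pointwise for some finitely generated
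  $A$, then $g$ is inner.
\end{lemma}
\begin{proof}
  Take $t$ as in Lemma~\ref{L:facts}(3). We first show that $C(A)$ and
  $t$ generate $E$. Let $x\in E$, and let $t_1$ be given by
  Lemma~\ref{L:facts}(3) for $\langle A,x\rangle$. Both
  $\langle A,tAt\rangle$ and $\langle A,t_1At_1\rangle$ are direct
  products of two copies of $A$. So by Lemma~\ref{L:facts}(1) there is
  $c\in C(A)$ with $c(tat)c\inv=t_1at_1$ for all $a\in A$. This means
  that $t_1\in ct\,C(A)$. Since also $t_1xt_1\in C(A)$, we get
  $x\in\langle C(A),t\rangle$.

  If $c$ centralises $\langle A,tAt\rangle$, then $g$ fixes both $c$ and
  $tct$. Applying $g$ to $t(tct)t\inv=c$ shows that $g(t)t$ commutes
  with $c$. By Lemma~\ref{L:facts}(2) we have $g(t)t=a\cdot tbt$, that
  is $g(t)=atb$, for some $a,b\in A$. From $g(t)^2=1$ we obtain
  $(ba)\cdot t(ba)t=1$. As $A\cap tAt=1$, it follows that $b=a\inv$.
  Thus $g$ agrees with conjugation by $a$ on $t$ and on $C(A)$, and
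  hence on $E$.
\end{proof}

\begin{lemma}\label{L:outer}
  If $g$ is not inner and $A$ is finitely generated, then there is
  $x\in C(A)$ with $[x,g]\in C(A)\setminus A$.
\end{lemma}
\begin{proof}
  Let $A_1=\langle A,g\inv(A)\rangle$. For $x\in C(A_1)$ both $x$ and
  $g(x)$ lie in $C(A)$. Suppose that $x\,g(x)\inv\in A$ for all such
  $x$. Then $g(x)$ and $x$ always differ by a central element of $C(A)$.
  So $g$ fixes every commutator of two elements of $C(A_1)$.

  But each $x\in C(A_1)$ is such a commutator. To see this, take $z$ as
  in Lemma~\ref{L:facts}(4) for $\langle A_1,x\rangle$. Both
  $\langle A_1,z\rangle$ and $\langle A_1,xz\rangle$ are direct products
  of $A_1$ with the infinite cyclic group on the last generator. Hence
  $czc\inv=xz$ for some $c\in C(A_1)$, and $x=[c,z]$. Therefore $g$
  fixes $C(A_1)$ pointwise, contrary to Lemma~\ref{L:inner}.
\end{proof}

\begin{lemma}\label{L:two}
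  Let $A$ be finitely generated and $u\in C(A)\setminus A$. The products
  of two $C(A)$-conjugates of $u$ are dense in $\Fix(A)$.
\end{lemma}
\begin{proof}
  Let $f\in\Fix(A)$ and let $X\geq A$ be finitely generated. By
  Lemma~\ref{L:facts}(1) some $x\in C(A)$ agrees with $f$ on $X$. Take
  $z$ as in Lemma~\ref{L:facts}(4) for $\langle X,x\rangle$, and put
  $w=xz$. Then $w$ also agrees with $f$ on $X$, it centralises $A$, and
  $w^j\notin A$ for $j\neq0$.

  Let $P=\langle A,u_1\rangle *_A\langle A,u_2\rangle$ be the
  amalgamated product of two copies of $\langle A,u\rangle$. The element
  $u_1u_2$ centralises $A$, and by the normal form theorem
  $(u_1u_2)^j\notin A$ for $j\neq0$. So the identity of $A$ extends to
  an isomorphism $\langle A,u_1u_2\rangle\to\langle A,w\rangle$ taking
  $u_1u_2$ to $w$. Amalgamate $P$ and $E$ along this isomorphism. After
  two HNN extensions we have elements $y_1,y_2$ which centralise $A$ and
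  conjugate $u$ to $u_1$ and $u_2$, respectively. They solve the finite
  system which says that $y_1$ and $y_2$ centralise $A$ and that
  \[y_1uy_1\inv\cdot y_2uy_2\inv=w .\]
  Hence this system has a solution in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ec}]
  By Lemma~\ref{L:facts}(1) the subgroup $E$ is dense in $\Aut(E)$,
  which gives hypothesis (i) of Theorem~\ref{T:main}. Applying
  Lemma~\ref{L:facts}(3) to $\langle A,x\rangle$ shows that each
  $x\in E$ has a conjugate in $\Fix(A)$, which gives (ii). By
  Lemmas~\ref{L:outer} and~\ref{L:two} every automorphism which is not
  inner is $2$-spreading. The first assertion follows.

  Consequently every proper normal subgroup of $\Aut(E)$ is contained in
  $E$, and $E$ is simple by a theorem of B.~H.~Neumann \cite{Neumann}.
  Finally, the Polish group $\Aut(E)$ is not discrete, by
  Lemma~\ref{L:facts}(4). It is therefore uncountable, and
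  $\Out(E)\neq1$.
\end{proof}

\end{document}
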